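\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{All planar monomials in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11T06, 11T23, 51E20}

\begin{abstract}
We determine all planar monomials over all finite fields of characteristic $2$. They are exactly the members of the three known families, so Schmidt and Zhou's conjectured list of planar exponents is complete. The main step is a $2$-adic congruence for character sums, which forces the degree of a planar monomial to have at most two nonzero binary digits.
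\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $q=2^r$ with $r\ge 1$. Following Zhou \cite{Zhou}, call $F\colon\F_q\to\F_q$ \textit{planar} if $c\mapsto F(c+d)+F(c)+dc$ permutes $\F_q$ for each $d\in\F_q^*$. (Some authors say \textit{pseudo-planar}.) Without the term $dc$ this would be the notion of Dembowski and Ostrom \cite{DO}, which has no examples in even characteristic. Like their counterparts in odd characteristic, these functions yield projective planes, relative difference sets and codes \cite{SZ,Zhou}.

Three families of planar monomials $c\mapsto ac^t$ are known. The first consists of the additive ones. The second, with $t=\sqrt q+1$, was found by Schmidt and Zhou \cite{SZ}, and the third was established by Scherr and Zieve \cite{ScZi}. Schmidt and Zhou conjectured that no other exponents occur \cite[Conj.~3.2]{SZ}. We prove their conjecture, and also determine the coefficients.

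\begin{thm}\label{main}
Let $1\le t\le q-1$ and $a\in\F_q^*$. The function $c\mapsto ac^t$ is planar on $\F_q$ if and only if one of the following holds:
\begin{enumerate}
\item $t$ is a power of $2$;
\item $q=Q^2$, $t=Q+1$, and $\Tr_{\F_Q/\F_2}(a^{Q+1})=0$;
\item $q=Q^3$ with $Q$ a power of $4$, $t=Q^2+Q$, and $a$ is a $(Q-1)$-th power but not a $3(Q-1)$-th power in $\F_q$.
\end{enumerate}
\end{thm}

The new content is the ``only if'' part. We quote two results of Scherr and Zieve. The monomials in (3) are planar \cite[Thm.~1.1]{ScZi}, and a monomial of degree $1+2^j$ with $0<j<r$ is planar exactly when (2) holds \cite[Prop.~3.2]{ScZi}.

The conjecture was previously known when $\gcd(t-2,q-1)=1$ \cite{SZ}, and when $t\le q^{1/4}$, by work of M\"uller and Zieve \cite{MZ} which Bartoli and Schmidt \cite{BS} extended to polynomials. The coefficients for the exponents in (2) and (3) were studied further in \cite{Qu,LLQL}. Scherr and Zieve found by computer that there are no further exponents for $r\le 14$, and no further planar monomials of degree $2^i+2^j$ with $i<j$ for $r\le 50$. They suspected that the latter holds for all $r$. Our proof does not use these computations.

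The first half of the proof is the following result.

\begin{thm}\label{weight}
If $1\le t\le q-1$ and $c\mapsto ac^t$ is planar on $\F_q$ for some $a\in\F_q^*$, then $t$ has at most two nonzero binary digits.
\end{thm}

The argument starts from the description of planarity by character sums in \cite{SZ}. Applying Stickelberger's theorem to such sums is a familiar idea: see Langevin and V\'eron \cite{LV}, and especially Beierle and Beyne \cite{BB}, who treat planar functions in odd characteristic. In our setting one only has information about a coset of the group of $(t-2)$-th powers, so several terms of the $2$-adic expansion may cancel. We show that one or two well-chosen coefficients suffice to rule this out.

We prove Theorem~\ref{weight} in Section~\ref{secweight}. For degree $2^i+2^j$ cancellation really does occur, and in Section~\ref{secquadratic} we list the ways in which it can happen. This begins with a count of binary carries, in the spirit of \cite{HX}. We deduce Theorem~\ref{main} in Section~\ref{secmain}.

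\section{Proof of Theorem~\ref{weight}}\label{secweight}

A positive integer $n$ is congruent mod $q-1$ to a unique integer in $\{1,\dots,q-1\}$. The positions of the nonzero binary digits of this integer form a subset of $\Z/r\Z$, which we call the \textit{digit set} of $n$. Let $w(n)$ be its size, and put $w(0)=0$. Doubling $n$ translates the digit set by $1$. Also $w(n+n')\le w(n)+w(n')$, with equality exactly when the two digit sets are disjoint.

Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_2$ with residue field $\F_q$. Let $\Tr\colon\mathcal O\to\Z_2$ be the trace, and let $\hat x\in\mathcal O$ be the Teichm\"uller lift of $x\in\F_q$. Fix a primitive fourth root of unity $\zeta$, and normalize the valuation on $\mathcal O[\zeta]$ by $\ord(\zeta-1)=1$, so that $\ord 2=2$. Put
\[
\theta(x):=\zeta^{\Tr\hat x},\qquad \psi(x):=(-1)^{\Tr\hat x}.
\]
Then $\psi$ is the canonical additive character of $\F_q$. Writing $x=x_1^2$ and $y=y_1^2$, we have $\widehat{x+y}\equiv(\hat x_1+\hat y_1)^2\pmod 4$, and so
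\begin{equation}\label{theta}
\theta(x+y)=\theta(x)\theta(y)\psi(xy).
\end{equation}

The next lemma is a form of Stickelberger's theorem. Its proof is the standard one going back to Dwork \cite{Dw}; see \cite{LW} for characters of higher order.

\begin{lemma}\label{stick}
There are $\theta_k,\psi_k\in\Z_2[\zeta]$, for $0\le k\le q-1$, such that $\ord\theta_k=w(k)$, $\ord\psi_k=2w(k)$, and
\[
\theta(x)=\sum_k\theta_k\hat x^k,\qquad \psi(x)=\sum_k\psi_k\hat x^k\qquad\text{for all }x\in\F_q.
\]
\end{lemma}

\begin{proof}
The Artin--Hasse series $E(X)=\exp\bigl(\sum_{j\ge0}X^{2^j}/2^j\bigr)$ lies in $1+X+X^2\Z_2[[X]]$. Hence $E(\pi)=\zeta$ for some $\pi\in\Z_2[\zeta]$ with $\ord\pi=1$. Comparing logarithms gives
\[
E(X)^{\Tr\hat x}=\prod_{j=0}^{r-1}E(X\hat x^{2^j}).
\]
Put $X=\pi$, expand the product, and reduce exponents using $\hat x^q=\hat x$. The coefficient of $\hat x^k$ is a sum of $\Z_2$-multiples of $\pi^{n_0+\dots+n_{r-1}}$, one for each tuple of nonnegative integers such that $\sum n_j2^j$ reduces to $k$. For such a tuple $\sum n_j\ge w(k)$. Equality holds only when the $n_j$ are the binary digits of $k$, and that term is $\pi^{w(k)}$. For $\psi$, use instead the solution of $E(\pi)=-1$, which has valuation $2$.
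\end{proof}

From now on assume that $w(t)\ge2$. Let $H$ be the group of $(t-2)$-th powers in $\F_q^*$. Put $m:=\gcd(t-2,q-1)$ and $h:=|H|=(q-1)/m$, and note that $h>1$. If $F$ is planar then so is $c\mapsto d^{-2}F(dc)$ for $d\in\F_q^*$. Thus if $c\mapsto ac^t$ is planar, then so is $c\mapsto bc^t$ for every $b\in aH$. Define
\[
\C:=\{k: 1\le k\le q-1,\ k\equiv 1\ (\mathrm{mod}\ h)\}.
\]
For $k\in\C$ we have $(t-2)(k-1)\equiv0\pmod{q-1}$, that is,
\begin{equation}\label{class}
tk\equiv t-2+2k\pmod{q-1}.
\end{equation}

\begin{prop}\label{cong}
Suppose that $c\mapsto ac^t$ is planar. Fix $l$ with $0\le l\le q-2$, and put
\[
\nu_l(k):=w(tk+l)-2w(k)-2w(l),\qquad \nu:=\max_{k\in\C}\nu_l(k).
\]
If $\nu\ge0$, then the sum of $a^k$ over all $k\in\C$ with $\nu_l(k)=\nu$ is zero.
\end{prop}

\begin{proof}
For $b\in aH$ and $y\in\F_q$, put $S(b,y):=\sum_{x\in\F_q}\theta(x)\psi(bx^t+yx)\in\Z[\zeta]$. By \eqref{theta} and planarity,
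\[
|S(b,y)|^2=\sum_{d\in\F_q}\theta(d)\psi(yd)\sum_{x\in\F_q}\psi\bigl(b(x+d)^t+bx^t+dx\bigr)=q.
\]
So $\ord S(b,y)=r$. As $\Z_2[\zeta]$ has residue field $\F_2$, all of the $S(b,y)$ are congruent to one another modulo $(\zeta-1)^{r+1}$.

By Lemma~\ref{stick},
\[
S(b,y)=\sum_{k,n=0}^{q-1}C_{k,n}\hat b^k\hat y^n,\qquad C_{k,n}:=\psi_k\psi_n\sum_{x\in\F_q}\theta(x)\hat x^{tk+n}.
\]
For $k>0$ the last sum is $(q-1)\sum_e\theta_e$, where $e$ runs over the integers in $\{0,\dots,q-1\}$ congruent to $-(tk+n)$ mod $q-1$. It therefore has valuation $r-w(tk+n)$. Hence $C_{k,l}\in\Z_2[\zeta]$ and $\ord C_{k,l}=r-\nu_l(k)$.

Now average $\hat u^{-1}S(au,y)$ over $u\in H$. Since $h$ is odd and $h>1$, we obtain
\[
\sum_{k\in\C}\sum_{n=0}^{q-1}C_{k,n}\hat a^k\hat y^n\equiv0\pmod{(\zeta-1)^{r+1}}
\]
for all $y\in\F_q$. If $l=0$, put $y=0$. Otherwise multiply by $\hat y^{-l}$ and average over $y\in\F_q^*$. In both cases we find that $\sum_{k\in\C}C_{k,l}\hat a^k$ has valuation greater than $r$. Dividing by $(\zeta-1)^{r-\nu}$ and reducing modulo $\zeta-1$ gives the result.
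\end{proof}

\begin{proof}[Proof of Theorem~\ref{weight}]
Suppose that $w(t)\ge3$. Let $T$ and $T'$ be the digit sets of $t$ and $t-2$, and let $\Sigma$ be the set of $j\in\{0,\dots,r-1\}$ with $2^j\in\C$. Then $0\in\Sigma$, and $T'+j=T'$ for $j\in\Sigma$. By \eqref{class}, every $k\in\C$ satisfies
\begin{equation}\label{nu2}
\nu_2(k)=w(t+2k)-2w(k)-2\le w(t)-w(k)-2\le w(t)-3.
\end{equation}
Equality holds throughout if and only if $k=2^j$ with $j\in\Sigma$ and $j+1\notin T$.

First suppose that $1\notin T$, so that equality holds for $k=1$. If $p$ is the least element of $T$ greater than $1$, then $T'=(T\setminus\{p\})\cup\{1,\dots,p-1\}$. Let $j\in\Sigma$ be nonzero. Since $1\in T'$, also $j+1\in T'$. If $j\le p-2$ then $p-j\in T'$, which gives the contradiction $p\in T'$. Hence $j+1\in T$. So $k=1$ is the only case of equality in \eqref{nu2}, and Proposition~\ref{cong} gives $a=0$, which is false.

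Now suppose that $1\in T$, so that $T'=T\setminus\{1\}$ and $j+1\notin T'$ for all $j\in\Sigma$. For $k\in\C$,
\[
\nu_0(k)=w(t-2+2k)-2w(k)\le w(t)-1-w(k)\le w(t)-2,
\]
with equality throughout exactly when $k=2^j$ with $j\in\Sigma$. Proposition~\ref{cong} gives $\sum_{j\in\Sigma}a^{2^j}=0$. In particular $\Sigma\ne\{0\}$. Equality holds in \eqref{nu2} exactly when $k=2^j$ with $j\in\Sigma\setminus\{0\}$, so the proposition also gives $\sum_{j\in\Sigma\setminus\{0\}}a^{2^j}=0$. Subtracting, we again get $a=0$.
\end{proof}

\section{Planar monomials of degree $2^i+2^j$}\label{secquadratic}

Let $t=2^i+2^j$ with $0\le i<j<r$, and suppose that $c\mapsto ac^t$ is planar. Then $\nu_0(k)\le0$ for all $k$, and $\nu_0(1)=0$. Call $k\in\C$ a \textit{partner} if $k\ne1$ and $\nu_0(k)=0$. The last condition says that no two elements of the digit set of $k$ differ by $j-i$ in $\Z/r\Z$. Proposition~\ref{cong} gives
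\begin{equation}\label{partners}
1+\sum_{k\text{ a partner}}a^{k-1}=0.
\end{equation}
In particular a partner exists, so $m>1$. This excludes $i=1$.

We will also use the following criterion from \cite[Lemma~3.1]{ScZi}. It follows from the definition of planarity upon putting $c=dx$:
\begin{equation}\label{avoid}
x^{2^i-1}+x^{2^j-1}\notin a^{-1}H\qquad\text{for all }x\in\F_q^*.
\end{equation}
One family of exponents is best treated directly.

\begin{lemma}\label{special}
Let $q=R^2$ with $R\ge4$, and let $t=4+2R$. If $c\mapsto ac^t$ is planar, then $q=64$ and condition \textup{(3)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
Here $H=\F_R^*$, and the group $U$ of $(R+1)$-th roots of unity is a set of coset representatives for $H$. For $y\in H$ and $u\in U$, the element $x=yu$ satisfies $x^3+x^{2R-1}=y(y^2u^3+u^{-3})$. If $u^3\ne1$ then $u^3,u^{-3}$ is a basis of $\F_q$ over $\F_R$. So, as $y$ varies, these values meet every coset of $H$ except $u^3H$ and $u^{-3}H$. By \eqref{avoid}, $a\in u^{\pm3}H$ whenever $u^3\ne1$. Thus $U$ contains at most three cubes, which forces $R=8$. Then $t=4^2+4$ and $a^7$ has order $3$, which is (3) with $Q=4$.
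\end{proof}

For the rest of this section assume that $i\ge2$ and that $t$ is not as in Lemma~\ref{special}. Put
\[
\alpha:=i-1,\qquad \beta:=j-1,\qquad s:=\beta-\alpha,\qquad \gamma:=r-\beta.
\]
Thus $r=\alpha+s+\gamma$ with $\alpha,s\ge1$ and $\gamma\ge2$, and $(\alpha,\beta)\ne(1,r/2)$. We write $[x,y)$ for $\{x,\dots,y-1\}$ and identify $\Z/r\Z$ with $[0,r)$.

\begin{prop}\label{list}
If $k$ is a partner with digit set $K$, then one of the following holds.
\begin{enumerate}
\item[(i)] $(\alpha,s,\gamma)=(e-1,e,e+1)$ with $e\ge4$ even, and $K$ is one of
\begin{align*}
K_1&:=\{e,e+2,\dots,2e-2\}\cup\{2e+1,2e+3,\dots,3e-1\},\\
K_2&:=\{e+1,e+3,\dots,2e-1\}\cup\{2e+2,2e+4,\dots,3e-2\}.
\end{align*}
\item[(ii)] $(\alpha,s,\gamma)=(3n+1,2n+1,3n+2)$ with $n\ge1$, and
\[
K=\{2n+1\}\cup[3n+2,4n+2)\cup[6n+3,7n+4).
\]
\item[(iii)] $(\alpha,s,\gamma)$ and $K$ form a row of the following table.
\end{enumerate}
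\[
\begin{array}{c|c|r|r|r|r|c}
(\alpha,s,\gamma)&K&r&t&m&h&(k-1)/h\\ \hline
(4,3,3)&\{3,4,8\}&10&288&11&93&3\\
(6,2,2)&\{3,4,8\}&10&640&11&93&3\\
(6,3,2)&\{2,3,8\}&11&1152&23&89&3\\
(2,3,7)&\{3,8,10\}&12&72&35&117&11\\
(3,2,7)&\{2,7,10\}&12&80&39&105&11\\
(9,5,6)&\{7,8,11,14,15,17\}&20&33792&155&6765&27\\
(9,8,5)&\{6,8,9,13,15,18\}&22&263168&69&60787&5
\end{array}
\]
\end{prop}

To prove this we view $K$ as a directed graph. Fix a partner $k$, and put $\sigma:=t/2-1=(2^\alpha-1)+2^\beta$. By \eqref{class}, the digit set $Y$ of $\sigma+k$ is the disjoint union of $K+\alpha$ and $K+\beta$. Call the elements of $K$ \textit{nodes}. The \textit{children} of a node $x$ are $x+\alpha$ and $x+\beta\equiv x-\gamma$, so each element of $Y$ has exactly one \textit{parent}.

No two nodes differ by $s$, so at most one child of $x$ is a node. If there is one, we call it the \textit{successor} of $x$, and we call the passage from $x$ to it a \textit{step}. Thus $K$ is a disjoint union of paths and cycles. The paths begin at the elements of $K\setminus Y$, which we call \textit{sources}. The elements of $Y\setminus K$ are called \textit{exits}.

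\begin{lemma}\label{shape}
Let $v:=\min(\alpha,\min K)$. Then $v\ge1$, and there are $u_1\in[0,s)$ and $u_2\in[0,\gamma)$, with $u_1u_2=0$ and with $u_1=0$ if $v=\alpha$, such that
\[
|K|=v+1-u_1-u_2\ge2
\]
and the exits and sources are as follows:
\[
\begin{array}{c|c|c}
&\text{exits}&\text{sources}\\ \hline
v=\alpha&[0,v)\cup\{\beta+u_2\}&[\beta,\beta+u_2)\\
v<\alpha&[0,v)\cup\{\alpha+u_1,\beta+u_2\}&\{v\}\cup[\alpha,\alpha+u_1)\cup[\beta,\beta+u_2)
\end{array}
\]
The parent of $\beta+u_2$ is $P:=s+u_2$. If $v<\alpha$, the parent of $\alpha+u_1$ is $P':=\alpha+\gamma+u_1$.
\end{lemma}

\begin{proof}
If $|K|=1$, then the digit set $[0,\alpha)\cup\{\beta\}$ of $\sigma$ is invariant under a nonzero translation. That translation must interchange its two runs, so $(\alpha,\beta)=(1,r/2)$, contrary to assumption. Hence $|K|\ge2$.

Add $k$ to $\sigma$ in base $2$, sending any carry out of position $r-1$ into position $0$. The number of carries is $(\alpha+1)+|K|-|Y|=\alpha+1-|K|$, which is less than $\alpha$. So $0\notin K$ and nothing is carried into position $0$, since otherwise every position in $[0,\alpha)$ would produce a carry. Thus $v\ge1$, and the positions producing a carry form a set
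\[
[v,\alpha)\cup[\alpha,\alpha+u_1)\cup[\beta,\beta+u_2)
\]
with $0\le u_1\le s$ and $0\le u_2<\gamma$, where $u_1=0$ if $v=\alpha$. Counting them gives the formula for $|K|$, so $u_1+u_2<v$.

The position $\beta+u_2$ is an exit. Its parent is $u_2$ or $s+u_2$, and $u_2<v$ is not a node. So $s+u_2\ge v>u_1+u_2$, whence $u_1<s$. The exits and sources can now be read off from the carries. The parent of $\alpha+u_1$ is not $u_1$, so it is $P'$. Finally $u_1u_2=0$, because $\alpha$ and $\beta$ differ by $s$.
\end{proof}

Put $J:=[0,v)$, $\lambda:=\alpha-s$ and $\mu:=s-\gamma$. For any integer $x$ write
\[
A_x:=x+\gamma,\qquad B_x:=x+\gamma+s.
\]
For each $x\in J$, exactly one of $A_x$ and $B_x$ is a node, namely the parent of $x$. We say that this node has \textit{label} $x$, and \textit{type} $A$ or $B$ accordingly. A node $B_x=A_{x+s}$ with two labels is a \textit{double}; doubles can exist only if $s<v$. The following four facts are immediate from Lemma~\ref{shape}, and will be used repeatedly.

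\begin{enumerate}
\item[(a)] The child of $A_x$ other than $x$ is $B_{x+\lambda}$. The child of $B_x$ other than $x$ is $x+s=A_{x+\mu}=B_{x-\gamma}$. Since $\alpha\ge v$, a step between labelled nodes therefore has one of the forms
\[
A_x\to B_{x+\lambda},\qquad B_x\to A_{x+\mu},\qquad B_x\to B_{x-\gamma},
\]
with all subscripts in $J$. We call these $AB$, $BA$ and $BB$ steps.
\item[(b)] Every node has an exit as a child, so only $P$ and $P'$ can be unlabelled. The node $P=A_{\mu+u_2}$ is labelled if and only if $\mu+u_2\in J$, and $P'=B_{\lambda+u_1}$ is labelled if and only if $\lambda+u_1\in J$. A node has no successor exactly when it is a double, or is labelled and equals $P$ or $P'$, or equals both $P$ and $P'$. Any successor of $P$ is $P+\beta$, and any successor of $P'$ is $P'+\alpha$.
\item[(c)] If there are $D$ doubles and $I$ unlabelled nodes, then $|K|=v-D+I$. Hence $D=u_1+u_2+I-1$.
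\item[(d)] No element of $[s,P)$ is a node, since adding $\alpha$ to it gives a source. If $v<\alpha$ then, as $v\le P<B_0$, the source $v$ is labelled if and only if $\gamma\le v$, and then $v=A_{v-\gamma}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{list}]
We distinguish four cases.

\medskip\noindent\textbf{Case 1: $v=\alpha$.}
We have $P\ge\alpha$. If $s<\alpha$, then $P+s\in[\beta,\beta+u_2)$ is a node differing from $P$ by $s$. So $s\ge\alpha$, whence $\lambda\le0$, $D=0$ and $u_2+I=1$.

\smallskip\noindent\textit{Suppose $u_2=1$.}
All nodes are labelled. The position $s$ is neither a node nor an exit, so $B_0$ is not a node, and $A_0$ is. As $\lambda\le0$, the node $A_0$ has no successor. Hence $A_0=P$ and $\mu=-1$. Every step now lowers the label, so $K$ is a single path. It starts at $\beta=A_{\alpha-1}$ and has labels $\alpha-1,\dots,0$. Since $\gamma\ge2$ it has no $BB$ step, so the types alternate. As $|K|\ge2$, it follows that $\lambda=-1$ and that $\alpha\ge3$ is odd. This is (i) with $K=K_2$.

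\smallskip\noindent\textit{Suppose $u_2=0$.}
There are no sources, and $P=s$ is unlabelled, so $\mu\notin J$. Every step between labelled nodes lowers the label. So $K$ is a single cycle, in which $P$ is followed by nodes with labels $\alpha-1,\dots,0$ and alternating types. The first of these is congruent to $\mu$ mod $r$. The last is $B_0$: if it were $A_0$ then $\mu=\alpha$, whereas $\alpha<A_{\alpha-1}$.

If $\alpha$ is odd then the first is $B_{\alpha-1}=r-1$, so $\mu=-1$. Since $(\alpha,\beta)\ne(1,r/2)$ we get $\alpha\ge3$, and then $\lambda=-1$. This is (i) with $K=K_1$. If $\alpha$ is even then the first is $A_{\alpha-1}$, so $\lambda=-1$ and $\mu\ne-1$. There is then no $BA$ step, so $\alpha=2$ and $s=3$. Now $3-\gamma\equiv\gamma+1\pmod{\gamma+5}$ gives the row $(2,3,7)$.

\medskip\noindent\textbf{Case 2: $v<\alpha$ and $u_1=u_2=0$.}
Here $P=s\ge v$ and $P'=\alpha+\gamma$. Thus $D=0$ and $I=1$, and $v$ is the only source.

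If $P=P'$, then $\mu=\alpha$ and $\lambda=-\gamma$, so every step between labelled nodes lowers the label by $\gamma$. Then $K$ is a single path starting at $v=A_{v-\gamma}$, and the label $v-1$ does not occur. This is a contradiction, so $P\ne P'$. Exactly one of $\mu$ and $\lambda$ lies outside $J$, which leaves four possibilities.

\smallskip\noindent\textit{Suppose $\mu<0$.}
Then $P'=B_\lambda$ is labelled. Since $\gamma>s\ge v$, there are no $BB$ steps and $v$ is unlabelled. So $v=P=s$ and $\lambda\ge1$. Put $\delta:=\gamma-\alpha=-(\lambda+\mu)$. The successor of $P$ is $B_{v-\delta}$, which is labelled, so $\delta>0$. Two consecutive steps between labelled nodes lower the label by $\delta$, so $K$ is a single path. Read backwards, its $v$ labelled nodes are
\[
B_\lambda,\ A_0,\ B_{\lambda+\delta},\ A_\delta,\ \dots.
\]
If $\delta>v$, the list has only two terms. Then $v=2$, $\lambda=1$ and $B_{v-\delta}=A_0$, which gives the row $(3,2,7)$. If $\delta\le v$, the list ends with a node of type $B$ whose label $v-\delta$ is the largest, so $\delta=1$. The labels of type $B$ then fill $[\lambda,v)$, and those of type $A$ fill $[0,v-1-\lambda)$. Hence $v=2\lambda+1$, and this is (ii) with $n=\lambda$.

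\smallskip\noindent\textit{Suppose $\mu\ge v$.}
Then $P'=B_\lambda$ and $v=A_{v-\gamma}$ are labelled. The successor of $P$ is $A_{\mu-\gamma}$, and it is not the source, so $\mu>v$. There are no $BA$ steps, so these are the only two nodes of type $A$. Their successors exceed $P$, so they are labelled, with labels $v-\gamma+\lambda$ and $\mu-\gamma+\lambda$. Every other labelled node is reached by a $BB$ step, and so has label less than $v-\gamma$. Hence these four labels fill $[v-\gamma,v)$, so $\gamma=4$ and $\{\lambda,\mu-v\}=\{1,2\}$. From each of the two successors, the label drops by $4$ at each step until we reach either $B_0$ (the parent of $P$) or $B_\lambda=P'$. These are reached once each. So $\mu-v\equiv\pm\lambda\pmod4$, which is false.

\smallskip\noindent\textit{Suppose $\lambda\ge v$.}
Then $P=A_\mu$ is labelled, and there are no $AB$ steps. The parent of $P'$ is $A_0$ or $B_{\gamma+\lambda}$, so it is $A_0$. Therefore $v=A_0=\gamma$, there are no $BB$ steps, and $A_0$ and $P$ are the only nodes of type $A$. A node of type $B$ would have successor $P$, and so would be $B_0$, which is not a node. Hence $v=\gamma=2$ and $\mu=1$. The successor $\lambda$ of $P'$ must be $P=3$. This gives the row $(6,3,2)$.

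\smallskip\noindent\textit{Suppose $\lambda<0$.}
Then $P=A_\mu$ and $v=A_{v-\gamma}$ are labelled. The successor of $P'$ is $2\alpha+\gamma=B_{\alpha+\lambda}$, which has type $B$ because $2\alpha\ge v$. So $\alpha+\lambda<v<\alpha$, whence $\lambda\le-2$. Also, every node of type $A$ other than $v$ is reached by a $BA$ step, and so has label at least $\mu$.

Now let $x\in[v-\mu,\gamma)$ with $x\ne\gamma+\lambda$. If $B_x$ were a node, its successor could be neither labelled nor $P'$. So $A_x$ is a node. Since
\[
v-\mu=\gamma+\lambda-(\alpha-v)\le\gamma+\lambda-1,
\]
this applies to $x=\gamma-1$, $x=\gamma+\lambda-1$ and $x=v-\mu$. In particular $B_{\gamma-1+\lambda}$ is not a node, so $A_{\gamma-1}$ has no successor. Hence $\mu=\gamma-1$. But then $A_{v-\mu}=v+1$ is a node of type $A$ with label $v-\mu\le\gamma-3<\mu$, a contradiction.

\medskip\noindent\textbf{Case 3: $v<\alpha$, $v\le s$ and $u_1+u_2>0$.}
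Here $D=0$, so $u_1+u_2=1$ and all nodes are labelled. In particular $\gamma\le v\le s$. There are two paths, which end at $P$ and $P'$.

\smallskip\noindent\textit{Suppose $u_2=1$.}
Then $P=A_{\mu+1}$ and $P'=B_\lambda$, so $\lambda\ge0$. As $s$ is not a node, $v<s$ and $\mu\ge1$. The node $v$ is not $P$, so it begins an $AB$ step, whence $\lambda\ge1$. Now $s$ is not an exit either, so $B_0$ is not a node. Thus $A_0$ is a node, and $v=A_0=\gamma$. There are no $BB$ steps, so every step raises the label. The path from $v$ is $A_0\to P'$. The path from $\beta=B_{\lambda+\mu}$ must therefore end at $A_{\mu+1}$, which is impossible.

\smallskip\noindent\textit{Suppose $u_1=1$.}
Then $P=A_\mu$ and $P'=B_{\lambda+1}$, so $\lambda\ge-1$. If $\lambda=-1$, then $P$ would be the exit $\alpha+1$. If $\lambda=0$, then $v\ne P$ would have a successor with the same label. So $\lambda\ge1$. The position $B_\lambda=\alpha+\gamma$ is not a node, since $\alpha$ is a source. So $A_\lambda$ is a node, and $\lambda+\gamma\ge v$. The parent of $P'$ is therefore $A_1$ and not $B_{\lambda+1+\gamma}$. It follows that $v\in\{\gamma,\gamma+1\}$.

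If $v=\gamma$, then $A_0$ is a node without a successor, so $A_0=P$ and $\mu=0$. There are then no $BA$ or $BB$ steps, so $K=\{A_0,A_1,P'\}$. Hence $v=3$ and $\lambda=1$, which gives the row $(4,3,3)$.

If $v=\gamma+1$, then one path is $v=A_1\to P'$. Also $\mu\ge2$, since $s\ge v$ and $P\ne A_1$. The other path runs from $\alpha=A_{\lambda+\mu}$ to $A_\mu$. It must use the only step that can lower a label, namely $B_\gamma\to B_0$, so there are no cycles. The labels are therefore $0$, $1$, $\lambda+1$ and $\mu$, all less than $\lambda+\mu$, together with the increasing sequence
\[
\lambda+\mu,\ 2\lambda+\mu,\ 2\lambda+2\mu,\ \dots,\ \gamma.
\]
This sequence has an even number of terms and must equal $4,5,\dots,\gamma$. So $\lambda=1$, $\mu=3$ and $\gamma=5$, which gives the row $(9,8,5)$.

\medskip\noindent\textbf{Case 4: $s<v<\alpha$.}
Since $P\ge v$, we have $u:=u_2\ge1$ and $u_1=0$. By (d), $v=P=s+u$, so $\lambda>u$ and $P\ne P'$. The doubles are the nodes among $B_0,\dots,B_{u-1}$. By (c), either $(D,I)=(u,1)$ or $(D,I)=(u-1,0)$. Because $\lambda>u$, a labelled parent of a double $B_x$ can only be $B_{x+\gamma}$. Put $g:=\alpha-\gamma=\lambda+\mu$. The sources are $v$ and $B_g,\dots,B_{g+u-1}$, and $B_{g+u}$ is an exit.

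\smallskip\noindent\textit{Suppose $\gamma>v$.}
Then $P$ is unlabelled, so $B_0,\dots,B_{u-1}$ are all nodes. The successor $B_{v+g}$ of $P$ is labelled, so $g<0$. As $B_{g+u}$ is not a node, in fact $g+u<0$. The source $\beta=A_{g+s}$ is labelled, so $g+s\ge0$, and hence $v+g>0$. Thus $B_0$ is not a source and is not the successor of $P$. It has no labelled parent either, since $\gamma\notin J$. This is a contradiction.

\smallskip\noindent\textit{Suppose $\gamma\le v$.}
Then $g>0$, and $v=P=A_{u+\mu}$ has no successor. As $v$ is a source, $B_u=v+\gamma$ is not a node. This has two consequences. First, $g>u$, so no double is a source. Second, $A_u$ is a node, so $\mu\le0$.

Assume that $\mu=0$. Then $A_x<v$ for $x<u$, so $(D,I)=(u,1)$. Thus $P'$ is unlabelled and $\lambda\ge v$, which excludes $AB$ steps. A $BA$ or $BB$ step would join nodes differing by $\gamma=s$. As $P'=\beta$ is a source, its successor $\lambda$ is the only node which is not a source. So $u=1$, $\lambda=B_0$ and $K=\{v,\beta,B_0\}$. Since $|K|=s+1$, this gives the row $(6,2,2)$.

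Finally assume that $\mu<0$, and put $x_0:=u+\mu\in[0,u)$. Then $B_{x_0}$ is not a node, so $(D,I)=(u-1,0)$. The only node of type $B$ with label at least $s$ is $B_{x_0+s}$. As $\gamma>s$, the only possible $BB$ step is $B_{x_0+s}\to B_{x_0+\mu}$. This step ends at a double, and every double must be reached in this way. So $u\le2$. The other steps alternate between $AB$ and $BA$, and two consecutive ones raise the label by $g$. So there are no cycles.

If $u=1$, then $\mu=-1$, and the path $B_g,A_{g-1},B_{2g},\dots$ must end at $P'=B_{g+1}$. This is impossible since $g>1$. So $u=2$, and $x_0+\mu\ge0$ forces $\mu=-1$. The sources $v=A_1$ and $P'=B_{g+1}$ have no successors, and the remaining nodes form the path
\[
B_g,\ A_{g-1},\ B_{2g},\ \dots,\ B_{s+1},\ B_0.
\]
So $g$ divides $s+1=v-1$, and every label other than $1$ and $g+1$ is congruent to $0$ or $-1$ mod $g$. Since $g\ge3$, the label $2$ forces $g=3$. Then $4$ is a label and $7$ is not, so $v=7$. This gives the row $(9,5,6)$.
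\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

The monomials in (1) are planar because they are additive. Those in (2) and (3) are planar by the results of \cite{ScZi} quoted in the introduction.

Conversely, suppose that $c\mapsto ac^t$ is planar and that $t$ is not a power of $2$. By Theorem~\ref{weight}, $t=2^i+2^j$ with $0\le i<j<r$. If $i=0$, then (2) holds by \cite[Prop.~3.2]{ScZi}. We have seen that $i\ne1$, and the exponents of Lemma~\ref{special} lead to (3). In all other cases \eqref{partners} provides a partner, so Proposition~\ref{list} applies. No triple $(\alpha,s,\gamma)$ is listed twice in that proposition.

\medskip
In case (i), put $Q:=2^e$. Then $q=Q^3$ and $t=Q^2+Q$, and $t-2=(Q-1)(Q+2)$ gives $m=3(Q-1)$ and $h=(Q^2+Q+1)/3$. The sets $K_1$ and $K_2$ are the digit sets of
\[
k_1=1+(2Q-3)h\qquad\text{and}\qquad k_2=1+(Q-3)h.
\]
Both are partners, since neither set has two elements congruent mod $e$. Put $\xi:=a^h$ and $\rho:=\xi^{2Q-3}$. As $\xi^{m}=1$, we have $\rho^2=\xi^{Q-3}$, so \eqref{partners} says that $1+\rho+\rho^2=0$. Since $2Q-3$ is coprime to $m$, it follows that $\xi$ has order $3$. Thus $a^{3h}=1$ and $a^h\ne1$, which is condition (3).

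\medskip
It remains to exclude cases (ii) and (iii). Here the partner $k$ is unique, so \eqref{partners} gives $a^{k-1}=1$. We claim that $a\in H$. In (iii) this holds because the table shows that $(k-1)/h$ is coprime to $m$, so that $\gcd(k-1,q-1)=h$.

In (ii), put $R:=2^{2n+1}$ and $Z:=2^{n+1}$. Then $Z^2=2R$ and
\[
q=R^4,\qquad t=RZ(R+1),\qquad k-1=(R^2-1)(RZ-R+1).
\]
Suppose that a prime $p$ divides each of $q-1$, $k-1$ and $t-2$. Then $p$ is odd, and we work mod $p$. If $R\equiv-1$ then $t\equiv0$, which is false. If $R\equiv1$ then $t\equiv2$ gives $Z\equiv1$, contradicting $Z^2=2R$. Otherwise $R^2\equiv-1$ and $RZ\equiv R-1$, so $t\equiv-2$, which is also false. Hence the order of $a$ is coprime to $t-2$, and $a\in H$.

It follows that $c\mapsto c^t$ is planar on $\F_q$, and therefore on every subfield of $\F_q$. In (ii), and in the rows $(4,3,3)$, $(2,3,7)$ and $(9,5,6)$, the number $r$ is even and $s$ is odd, so this function restricts to $c\mapsto c^3$ on $\F_4$. In the row $(3,2,7)$ it restricts to $c\mapsto c^3$ on $\F_8$, and in the row $(6,2,2)$ it restricts to $c\mapsto c^{20}$ on $\F_{32}$. Each of these restrictions has an exponent with two nonzero binary digits and has $m=1$. By \eqref{partners}, none of them is planar.

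The rows $(6,3,2)$ and $(9,8,5)$ both lead to $c\mapsto c^{2^7+2^{10}}$ on $\F_{2^{11}}$, for which $H$ is the group of $23$rd powers. Let $\chi$ be a character of $\F_{2^{11}}^*$ of order $23$. Since $x\mapsto x^{896}$ permutes $\F_{2^{11}}$, the sum
\[
\sum_{x\ne0,1}\chi(x^{127}+x^{1023})=\sum_{x\ne0,1}\chi(x^{127})\chi(1+x^{896})
\]
is a Jacobi sum, and so has absolute value at most $2^{11/2}<46$. The number of $x$ with $x^{127}+x^{1023}\in H$ is therefore at least $(2046-22\cdot46)/23>0$. This contradicts \eqref{avoid}, and completes the proof. \qed

\end{document}
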